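# Exponential Convergence of the Recurrent Variational Approach for Conjugated Polymers and Gapped Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Recurrent Variational Approach (RVA) builds a wave function by appending local configurations of at most $\ell$ cells to shorter chains. We first prove that every translation-invariant gapped ground state of a chain or ladder is generated exactly by a recurrence of this type, of infinite order and with exponentially small terms. Truncation at order $\ell$ gives an error in the energy per cell that is exponentially small in $\ell$, in the thermodynamic limit. We then apply the method to the Extended Peierls–Hubbard chain. At strong dimerization each additional monomer gains two orders in the intermonomer coupling. A matching lower bound in a solvable case shows that the exponential law is optimal.

## 1. Introduction

The theory of conjugated chains began with independent $\pi$ electrons [1], to which Coulomb repulsion [2] and coupling to the lattice [3] were later added. In polyacetylene these effects have comparable size, and the most accurate results come from the Density Matrix Renormalization Group (DMRG) [4]. Its wave functions, however, are hard to read in chemical terms.

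The RVA of Sierra and Martín-Delgado [5] keeps a single state for each chain length. That state is a resonance between products of a few local configurations. Pleutin, Jeckelmann, Martín-Delgado and Sierra [6] applied the method to the Extended Peierls–Hubbard (EPH) chain, with two configurations on one monomer and two on a pair of monomers. For $U=3t$ and $V=1.2t$, their energies per site exceed the DMRG values by $0.012t$ to $0.066t$. They proposed adding longer configurations, and they expected the method to suit any one-dimensional system with exponentially decaying correlations. Their subsequent refinement [7] turned instead to matrix product states, which keep several states per length.

General matrix product states are known to approximate gapped ground states, both globally [8] and locally on chains of any length [9–11]. These theorems do not settle the question for the RVA, because every term of an RVA state must be cut completely at least once every $\ell$ cells. Constructions from disconnected blocks [9–11] pay a finite energy for each cut, which leaves an error of order $1/\ell$ per cell. The circuits of [11, 12] avoid this cost, but they are not recurrences for a single state. Exact renewal expansions are known for special wave functions, notably Laughlin states on thin cylinders [13]. To our knowledge, no general bound better than $O(1/\ell)$ has been proved for the RVA.

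Here we prove the expectation of [6] for all translation-invariant gapped ground states, and replace $O(1/\ell)$ by $O(e^{-c\ell})$. The cost of the cuts cancels by interference between their possible positions.

The local configurations we use are first-return amplitudes, a notion from monitored quantum dynamics [14]. Their exponential decay is a quantum counterpart of Kendall's renewal theorem [15]. The approximation argument in Lemmas 1 and 2 is in the spirit of the localization arguments of [12, 16]. Section 3.2 uses the Kirkwood–Thomas expansion [17].

Section 2 develops the method for a general chain and ends with the convergence theorem. Section 3 treats the polymer and gives the lower bound. Section 4 concludes.

## 2. RVA method applied to gapped chains and ladders

A cell, such as a rung or a monomer, has Hilbert space $\mathbb C^d$. The Hamiltonian is $H_N=\sum_{n=1}^{N-1}h_{n,n+1}$, with the same $h$ on every bond. We write $e_0=\lim_N N^{-1}\min\operatorname{spec}H_N$.

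Given *blocks* $\phi_k\in(\mathbb C^d)^{\otimes k}$, the RVA state is defined by

$$|0\rangle=1,\qquad |N\rangle=\sum_{k=1}^{N}|N-k\rangle\otimes\phi_k. \tag{1}$$

It has *order* $\ell$ if $\phi_k=0$ for $k>\ell$. The trial states of [6] have order 2. Put $Z_N=\langle N|N\rangle$ and $E_N=\langle N|H_N|N\rangle$. Let $e_\ell$ be the infimum, over blocks of order $\ell$, of $\liminf_N E_N/(NZ_N)$, taken along lengths with $Z_N\ne0$. By the variational principle, $e_\ell\ge e_0$.

We consider a pure translation-invariant state $\omega$ of the infinite chain with two properties.

**(A)** Its GNS Hilbert space is a tensor product of irreducible representations of the two half-chains. This is the split property.

**(B)** There are $C_0\ge1$ and $\xi>0$ such that
$$|\omega(AB)-\omega(A)\omega(B)|\le C_0e^{-r/\xi}\|A\|\|B\|$$
whenever $r\ge 0$, $A$ acts on cells $\le0$, and $B$ acts on cells $>r$.

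A state is a *gapped ground state* if, for some $\gamma>0$ and all local $A$,
$$\omega(A^\dagger[H,A])\ge\gamma\big(\omega(A^\dagger A)-|\omega(A)|^2\big).$$
Every such state is pure and satisfies (A) and (B). See [12, Theorem 4.6 and Corollary 4.7], which build on [8, 18, 19]. A translation-invariant ground state also satisfies $\omega(h)=e_0$ [20, Theorem 6.2.58].

### 2.1 Recurrence relation for the exact wave function

Let $\Psi$ be the GNS vector and $T$ the translation operator, so that $T\Psi=\Psi$. Let $\mathcal L_n$ and $\mathcal R_n$ be the von Neumann algebras of the cells $\le n$ and $>n$. By (A), they are the full operator algebras of the two factors of $\mathcal H_{\le n}\otimes\mathcal H_{>n}$. We have $T\mathcal L_nT^{-1}=\mathcal L_{n+1}$. By Kaplansky's density theorem, (B) extends to $A\in\mathcal L_n$ and $B\in\mathcal R_{n+r}$.

Write $\mathcal K=\mathcal H_{>0}$, and let $\rho$ be the density matrix of $\Psi$ on $\mathcal K$. Let $p>0$ be its largest eigenvalue, with unit eigenvector $\chi$. Define

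$$P_0=1\otimes|\chi\rangle\langle\chi|,\qquad P_n=T^nP_0T^{-n}\in\mathcal R_n,\qquad Q_n=1-P_n.$$

Then $P_0\Psi=\sqrt p\,\Xi$, where $\Xi=\chi'\otimes\chi$ is a normalized pair of Schmidt vectors. Two facts follow.

**(F1)** For any vector $x$, we have $P_nx=X\Psi$ for some $X\in\mathcal L_n$ with $\|X\|\le\|x\|/\sqrt p$. Indeed, if $P_0x=u\otimes\chi$, take $X=|u\rangle\langle\chi'|/\sqrt p$, and translate for general $n$.

**(F2)** We have $Q_n\Psi=Q'_n\Psi$ for a projector $Q'_n\in\mathcal L_n$, the translate of $1-|\chi'\rangle\langle\chi'|$.

Splitting off the first cell and relabelling the others defines a unitary $W:\mathcal K\to\mathbb C^d\otimes\mathcal K$. This is the usual matrix product form of a split state [19]. Its $N$-fold iterate is $W_N:\mathcal K\to(\mathbb C^d)^{\otimes N}\otimes\mathcal K$.

With $Q=1-|\chi\rangle\langle\chi|$, our blocks are

$$\phi_k=\langle\chi|\,W(QW)^{k-1}\chi. \tag{2}$$

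Here $W$, $Q$ and $\langle\chi|$ always act on the factor $\mathcal K$. Thus $\phi_k$ is the amplitude for the right half-chain to return to $\chi$ for the first time after $k$ cells have been split off. In particular,

$$\|\phi_k\|=\|P_kQ_{k-1}\cdots Q_1\Xi\|. \tag{3}$$

Now set $\psi_N=\langle\chi|W_N\chi$. Insert $1=|\chi\rangle\langle\chi|+Q$ between successive factors $W$, and sort the terms by the last occurrence of $|\chi\rangle\langle\chi|$. This gives

$$\psi_0=1,\qquad \psi_N=\sum_{k=1}^N\psi_{N-k}\otimes\phi_k. \tag{4}$$

So $\psi_N$ is an RVA state of infinite order. It remains to show that its blocks are small and that the long ones can be dropped.

### 2.2 Decay of the local configurations

We measure how far an excitation reaches into the right half-chain by the norm

$$|v|_\mu=\inf\Big\{\sum_i\|O_i\|e^{\mu r_i}:\ v=\sum_iO_i\Psi,\ O_i\in\mathcal L_{r_i},\ r_i\ge0\Big\},\qquad\mu>0.$$

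Clearly $\|v\|\le|v|_\mu$. To bound a continuous linear map in this norm, it is enough to bound it on single terms $O\Psi$. Put $C_1=\sqrt{C_0}$.

**Lemma 1.** *Let $v=O\Psi$ with $O\in\mathcal L_n$, and let $r\ge0$. There is a contraction $S\in\mathcal L_{n+r}$ with*

$$S^\dagger Sv=v,\qquad \big\|Sv-\|v\|\Psi\big\|\le C_1\|O\|e^{-r/2\xi}.$$

*Proof.* Let $\sigma$ and $\tau$ be the reduced density operators of $v$ and $\Psi$ on the cells $>n+r$. Since $O$ commutes with the operators on those cells, $\sigma\le\|O\|^2\tau$. Applying (B) with $A=O^\dagger O$ gives

$$\big\|\sigma-\|v\|^2\tau\big\|_1\le C_0\|O\|^2e^{-r/\xi}.$$

Write $v=(G\otimes1)|\sqrt\sigma\rangle\!\rangle$ and $\Psi=(G'\otimes1)|\sqrt\tau\rangle\!\rangle$, using canonical purifications. Here $G$ and $G'$ are partial isometries into $\mathcal H_{\le n+r}$, with initial spaces given by the supports of $\sigma$ and $\tau$.

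Set $S=G'G^\dagger$. Then $Sv=(G'\otimes1)|\sqrt\sigma\rangle\!\rangle$. The support of $\sigma$ lies in that of $\tau$, so $S^\dagger Sv=v$. The estimate follows from the Powers–Størmer inequality $\|\sqrt a-\sqrt b\|_2^2\le\|a-b\|_1$ for positive trace-class operators [21]. ∎

Iterating this approximation shows that a short vector is also small in the weighted norm.

**Lemma 2.** *Let $b=8\xi+(1+2\xi\log 2C_1)/\log2$ and $\mu_0=1/(2b)$. If $0<\mu\le\mu_0$ and $v=O\Psi$ with $O\in\mathcal L_0$, then*

$$|v|_\mu\le3\big(\|O\|\,\|v\|\big)^{1/2}.$$

*Proof.* Normalize $\|O\|=1$ and put $\varepsilon=\|v\|$. Since $|v|_\mu\le1$, we may assume $0<\varepsilon<1/2$. Let $\varepsilon_i=\varepsilon^{2^i}$, so that $\sum_{i\ge0}\varepsilon_i<1$.

We construct vectors $v_i=O_i\Psi$ with $O_i\in\mathcal L_{n_i}$, $\|O_i\|\le2$ and $\|v_i\|\le\varepsilon_i$. Start with $v_0=v$ and $n_0=0$. Given $v_i$, put

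$$n_{i+1}=n_i+\lceil2\xi\log(2C_1/\varepsilon_{i+1})\rceil.$$

Take $S_i\in\mathcal L_{n_{i+1}}$ from Lemma 1, and define

$$v_{i+1}=v_i-\|v_i\|S_i^\dagger\Psi=S_i^\dagger\big(S_iv_i-\|v_i\|\Psi\big).$$

Then $\|v_{i+1}\|\le\varepsilon_{i+1}$ and $\|O_{i+1}\|\le1+\sum_{j\le i}\varepsilon_j\le2$, as required.

It follows that $v=\sum_i\|v_i\|S_i^\dagger\Psi$. Moreover,

$$n_{i+1}\le(i+1)(1+2\xi\log2C_1)+8\xi\,2^i\log(1/\varepsilon)\le b\,2^i\log(1/\varepsilon).$$

Hence

$$|v|_\mu\le\sum_i\varepsilon_ie^{\mu n_{i+1}}\le\sum_i\varepsilon^{2^i/2}\le3\sqrt\varepsilon.\qquad∎$$

**Lemma 3.** *There are $C,\kappa>0$, depending only on $C_0,\xi,p$, such that $\|\phi_k\|\le Ce^{-\kappa k}$.*

*Proof. Step 1: the probability of no return tends to zero.* Put $v_n=Q_n\cdots Q_1\Psi$ and $s_n=\|v_n\|$, with $v_0=\Psi$. The operator $Q'_i$ commutes with $Q_j$ for $j\ge i$. Therefore (F2) gives

$$v_n=Q'_1Q'_2\cdots Q'_n\Psi. \tag{5}$$

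The numbers $\|P_jv_{j-1}\|^2=s_{j-1}^2-s_j^2$ sum to at most 1. Fix $r\ge1$. Among the first $r^2$ consecutive windows of $r$ indices, there is a window $(m,m+r]$ on which they sum to at most $r^{-2}$. By Cauchy–Schwarz,

$$\|v_m-v_{m+r}\|^2=\Big\|\sum_{j=m+1}^{m+r}P_jv_{j-1}\Big\|^2\le1/r.$$

Since $P_{m+r}v_{m+r}=0$, this gives $\|P_{m+r}v_m\|^2\le1/r$. On the other hand, (5) and (B) give $\|P_{m+r}v_m\|^2\ge ps_m^2-C_0e^{-r/\xi}$. The sequence $s_n$ is non-increasing, so

$$p\,s_{r^3}^2\le r^{-1}+C_0e^{-r/\xi}. \tag{6}$$

*Step 2: contraction.* Take $\mu=\mu_0$ and $M=Q_0T^{-1}$, so that $M^n=T^{-n}Q_n\cdots Q_1$. Let $O\in\mathcal L_r$ with $\|O\|\le1$. Applying (F1) to each $P_iQ_{i-1}\cdots Q_1O\Psi$ yields

$$Q_j\cdots Q_1O\Psi=(O-X_1-\dots-X_j)\Psi,\qquad X_i\in\mathcal L_i,\quad\|X_i\|\le p^{-1/2}. \tag{7}$$

If $r\ge n/2$, use (7) with $j=n$. Writing $x_+=\max(x,0)$, we obtain

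$$|M^nO\Psi|_\mu\le e^{\mu(r-n)_+}+n/\sqrt p\le(1+n/\sqrt p)\,e^{-\mu n/2}\,e^{\mu r}.$$

If $r<n/2$, use (7) with $j=r$. Its right side is $O'\Psi$, with $O'\in\mathcal L_r$ and $\|O'\|\le1+r/\sqrt p$. Since $O'$ commutes with $Q_{r+1},\dots,Q_n$,

$$M^nO\Psi=T^{-n}O'T^rv_{n-r}.$$

By (5), this vector is $Y\Psi$ with $Y\in\mathcal L_0$ and $\|Y\|\le\|O'\|$. Its length is at most $\|O'\|s_{n-r}$. Lemma 2 therefore gives

$$|M^nO\Psi|_\mu\le3(1+r/\sqrt p)\,s_{n-r}^{1/2}\le3\Big(1+\frac1{\mu\sqrt p}\Big)s_{\lceil n/2\rceil}^{1/2}\,e^{\mu r}.$$

By (6), there is $n_*=n_*(C_0,\xi,p)$ for which both bounds are at most $\frac12e^{\mu r}$. Thus $|M^{n_*}v|_\mu\le\frac12|v|_\mu$.

Finally, (F1) gives $|\Xi|_\mu\le p^{-1/2}$, and $M$ is a contraction in the Hilbert norm. From (3),

$$\|\phi_k\|\le\|M^{k-1}\Xi\|\le p^{-1/2}\,2^{-\lfloor(k-1)/n_*\rfloor}.\qquad∎$$

### 2.3 Recurrence relations for the norm and the expectation values

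Small blocks alone do not control the thermodynamic limit. Products of blocks are not orthogonal, and the number of discarded terms grows with $N$. We therefore study the recurrence for $Z_N$ directly.

Fix $0<\mu\le\mu_0$. For vectors $v,v'$, write $\sigma[v,v']=\operatorname{tr}_{\le0}|v\rangle\langle v'|$, an operator on $\mathcal K$. Let $\mathcal B$ be the space of trace-class operators for which

$$\|\sigma\|_{\mathcal B}=\inf\Big\{\sum_i\|O_i\|\|O'_i\|e^{\mu r_i}:\ \sigma=\sum_i\sigma[O_i\Psi,O_i'\Psi],\ O_i,O'_i\in\mathcal L_{r_i},\ r_i\ge0\Big\}$$

is finite. Absolutely convergent series converge in this norm, so $\mathcal B$ is a Banach space. Also,
$$\|\sigma\|_1\le\|\sigma\|_{\mathcal B},\qquad \|\sigma[v,v']\|_{\mathcal B}\le|v|_\mu|v'|_\mu.$$

For a one-cell operator $a$, define

$$\Phi_a(\sigma)=\operatorname{tr}_{\mathbb C^d}\big[(a\otimes1)W\sigma W^\dagger\big],\qquad\Phi=\Phi_1.$$

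With $a$ placed on cell 1, we have $\Phi_a\sigma[v,v']=\sigma[T^{-1}av,T^{-1}v']$. Hence $\Phi_a$ has norm at most $\|a\|$ on $\mathcal B$. The map $\Phi$ preserves the trace and fixes $\rho$.

**Lemma 4.** *There is $C=C(C_0)$ such that*

$$\|\Phi^n\sigma-(\operatorname{tr}\sigma)\rho\|_{\mathcal B}\le Ce^{-\mu n/2}\|\sigma\|_{\mathcal B}.$$

*Proof.* By polarization, it suffices to prove the bound $Ce^{-\mu n/2}e^{\mu r}$ for $\sigma=\sigma[v,v]$, where $v=O\Psi$, $O\in\mathcal L_r$ and $\|O\|\le1$.

If $r\ge n/2$, the two terms have norms at most $e^{\mu(r-n)_+}$ and 1. Both numbers are at most $e^{\mu r-\mu n/2}$.

If $r<n/2$, take $S\in\mathcal L_n$ from Lemma 1. Since $S^\dagger Sv=v$, the vectors $Sv$ and $v$ have the same reduced density operator on the cells $>n$. Write $T^{-n}Sv=\|v\|\Psi+u$. Then $u=Y\Psi$ with $Y\in\mathcal L_0$, $\|Y\|\le2$ and $\|u\|\le C_1e^{-n/4\xi}$. Moreover,

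$$\Phi^n\sigma-\|v\|^2\rho=\|v\|\big(\sigma[u,\Psi]+\sigma[\Psi,u]\big)+\sigma[u,u].$$

Because $|u|_\mu\le2$, the right side has norm at most $4|u|_\mu$. By Lemma 2, this is at most $12\sqrt{2C_1}\,e^{-n/8\xi}$. Finally, $\mu/2\le1/(8\xi)$. ∎

We now replace the blocks (2) by $\phi_k+\delta_k$, and put

$$\|\delta\|_\mu=\sum_ke^{2\mu k}\|\delta_k\|.$$

We say that a recurrence has *thermodynamic limit* $\omega'$ if the expectation of each local operator tends to its value in $\omega'$ as its distances from both ends tend to infinity.

**Proposition 5.** *There is $\eta=\eta(C_0,\xi,p,\mu)>0$ with the following properties.*

*(a) If $\|\delta\|_\mu\le\eta$, the recurrence with blocks $\phi_k+\delta_k$ has a translation-invariant thermodynamic limit $\omega_\delta$, and $E_N/(NZ_N)\to\omega_\delta(h)$. For $\delta=0$ the limit is $\omega$.*

*(b) If $\|\delta\|_\mu\le\eta/2$ and $A$ is local, then $|\omega_\delta(A)-\omega(A)|\le C_A\|\delta\|_\mu$.*

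*(c) If $\|\delta^*\|_\mu\le\eta/2$, $\omega_{\delta^*}(h)=e_0$ and $\|\delta-\delta^*\|_\mu\le\eta/4$, then*

$$0\le\omega_\delta(h)-e_0\le C\|h\|\,\|\delta-\delta^*\|_\mu^2.$$

*The constant $C$ depends only on $C_0,\xi,p,\mu,d$.*

*Proof.* Expanding (1) in $\delta$ and using (4) gives

$$|N\rangle=\sum\psi_{n_0}\otimes\delta_{k_1}\otimes\psi_{n_1}\otimes\cdots\otimes\delta_{k_m}\otimes\psi_{n_m}. \tag{8}$$

The sum runs over $m\ge0$, $n_i\ge0$ and $k_i\ge1$, with total length $N$.

To generate (8) one cell at a time, attach to $\mathcal K$ a counter with basis $f_0,f_1,\dots$. Define

$$Rf_j=f_{(j-1)_+},\qquad D_k=|W_k^\dagger(\delta_k\otimes\chi)\rangle\langle\chi|,$$

$$D=\sum_{k\ge1}D_k\otimes|f_k\rangle\langle f_0|,\qquad \widehat W=(W\otimes R)(1+D).$$

An insertion of $D_k$ contracts the current half-chain state with $\chi$. The next $k$ factors $W$ then emit $\delta_k$ and restore $\chi$. During those steps the counter forbids both a further insertion and termination. Hence (8) equals $\langle\chi\otimes f_0|\widehat W_N(\chi\otimes f_0)$.

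The corresponding transfer operator acts on arrays $\hat\sigma=(\sigma_{jj'})$, with norm $\sum_{j,j'}e^{\mu(j+j')}\|\sigma_{jj'}\|_{\mathcal B}$. Let $\mathbb T_0^a$ apply $\Phi_a$ to each entry and lower both counters by $R$, adding entries that arrive at the same position. Put

$$\mathbb T^a\hat\sigma=\mathbb T^a_0\big[(1+D)\hat\sigma(1+D)^\dagger\big],$$

and omit the superscript when $a=1$. Let $\hat\sigma_0$ have the single entry $|\chi\rangle\langle\chi|$ at $(0,0)$. Its norm is at most $1/p$. With $F(\hat\sigma)=\langle\chi|\sigma_{00}|\chi\rangle$, we have

$$Z_N=F(\mathbb T^N\hat\sigma_0). \tag{9}$$

Expectation values are obtained by replacing factors $\mathbb T$ by $\mathbb T^a$.

Let $\Pi\hat\sigma$ have the single entry $\big(\sum_{j,j'}\operatorname{tr}\sigma_{jj'}\big)\rho$ at $(0,0)$. This is a rank-one projection with $\mathbb T_0\Pi=\Pi\mathbb T_0=\Pi$. We claim that

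$$\|\mathbb T_0^n-\Pi\|\le Ce^{-\mu n/2}. \tag{10}$$

For entries with $j,j'\le n$, this is Lemma 4. For all other entries, both $\mathbb T_0^n$ and $\Pi$ reduce the counter weight by a factor of at least $e^{\mu n}$, and neither increases the $\mathcal B$-norm. This proves (10).

Next we bound the perturbation. For any $v$, the vector $(1\otimes D_k)v$ lies in the range of $P_k$ and has length at most $\|\delta_k\|\|v\|$. By (F1),

$$\|D_k\sigma\|_{\mathcal B}\le p^{-1/2}e^{\mu k}\|\delta_k\|\,\|\sigma\|_{\mathcal B},$$

and likewise for $\sigma D_k^\dagger$. The counter contributes another factor $e^{\mu k}$. Thus

$$\|\mathbb T-\mathbb T_0\|\le\big(1+p^{-1/2}\|\delta\|_\mu\big)^2-1. \tag{11}$$

By (10), the number 1 is a simple eigenvalue of $\mathbb T_0$, and the rest of the spectrum lies in $|z|\le e^{-\mu/2}$. The resolvent bounds away from these sets depend only on $C_0$ and $\mu$. Perturbation theory of an isolated eigenvalue [22] and (11) now give, for $\eta$ small enough,

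$$\mathbb T^n=\Lambda^n\big(\Pi_\delta+O(\theta^n)\big),\qquad\theta<1.$$

Here $\Lambda$ is close to 1, the rank-one projection $\Pi_\delta$ is close to $\Pi$, and both depend analytically on $\mathbb T$. Since $F(\Pi\hat\sigma_0)=p$, we may also require $|F(\Pi_\delta\hat\sigma_0)|\ge p/2$. In particular, $Z_N>0$ for large $N$.

Consider $a_1\otimes\dots\otimes a_m$ at distances $n$ and $n'$ from the two ends. Up to $O(\theta^n+\theta^{n'})$, its normalized expectation is

$$\omega_\delta(a_1\otimes\dots\otimes a_m)=\frac{F(\Pi_\delta\mathbb T^{a_m}\cdots\mathbb T^{a_1}\Pi_\delta\hat\sigma_0)}{\Lambda^mF(\Pi_\delta\hat\sigma_0)}. \tag{12}$$

For $\delta=0$, this is $\operatorname{tr}(\Phi_{a_m}\cdots\Phi_{a_1}\rho)=\omega(a_1\otimes\dots\otimes a_m)$. Linearity and summation over the bonds prove (a).

Along a real line $\delta+z\delta'$, each $\mathbb T^a$ is a polynomial in $z$. Extend this polynomial to complex $z$. Estimate (11) still holds, with $\|\delta\|_\mu$ replaced by $\|\delta\|_\mu+|z|\|\delta'\|_\mu$. Therefore (12) is analytic and uniformly bounded wherever this quantity is at most $\eta$. Cauchy's estimate proves (b).

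For (c), the case $\delta=\delta^*$ is trivial. Otherwise, the function $g(z)=\omega_{\delta^*+z(\delta-\delta^*)}(h)$ extends analytically to the disc of radius

$$z_0=\frac{\eta}{2\|\delta-\delta^*\|_\mu}\ge2,$$

where it is bounded by $C\|h\|$. For real $z$, the variational principle gives $g(z)\ge e_0=g(0)$. Hence $g'(0)=0$, and

$$g(1)-g(0)\le C\|h\|\sum_{n\ge2}z_0^{-n}\le2C\|h\|z_0^{-2}.\qquad∎$$

### 2.4 Results for the ground state and its energy

**Theorem 1.** *Let $\omega$ be a pure translation-invariant state satisfying (A) and (B). In particular, $\omega$ may be any translation-invariant gapped ground state.*

*(i) The recurrence (1) with the blocks (2) has thermodynamic limit exactly $\omega$. Its blocks obey $\|\phi_k\|\le Ce^{-\kappa k}$, where $C,\kappa>0$ depend only on $C_0,\xi,p$.*

*(ii) Let $\kappa$ be any rate for which such a bound holds, and let $0<\kappa'<\kappa$. For all large $\ell$, the recurrence truncated at order $\ell$ has a translation-invariant thermodynamic limit $\omega_\ell$. For every local $A$,*

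$$|\omega_\ell(A)-\omega(A)|\le C_Ae^{-\kappa'\ell}.$$

*(iii) If $\omega$ is a ground state of $H$, then for all large $\ell$,*

$$0\le e_\ell-e_0\le\omega_\ell(h)-e_0\le C'\|h\|\,e^{-2\kappa'\ell}.$$

*Proof.* Part (i) follows from Lemma 3 and Proposition 5(a).

For the rest, choose $\mu\le\min\{\mu_0,(\kappa-\kappa')/2\}$. Set $\delta_k=-\phi_k$ for $k>\ell$, and $\delta_k=0$ otherwise. Then $\|\delta\|_\mu=O(e^{-\kappa'\ell})$. Apply Proposition 5, with $\delta^*=0$ in part (c). ∎

Suppose that a sequence of rings of growing length has unique ground states and a uniform gap. Any local limit of these states is translation invariant and inherits the gap inequality, so Theorem 1 applies.

This hypothesis has been established by computer-assisted proofs on even rings for the spin-1 Heisenberg chain [23] and for the two-leg spin-1/2 ladder at $J'=4J$ [24]. The RVA therefore converges exponentially for both models.

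## 3. RVA method applied to conjugated polymers

We write the EPH Hamiltonian in its electron–hole symmetric form,

$$H=-\sum_{j,\sigma}t_j\big(c^\dagger_{j+1,\sigma}c_{j,\sigma}+\text{h.c.}\big)+U\sum_j\big(n_{j\uparrow}-\tfrac12\big)\big(n_{j\downarrow}-\tfrac12\big)+V\sum_j(n_j-1)(n_{j+1}-1).$$

The hopping is $t_d=t+\Delta/2$ inside a monomer and $t_s=t-\Delta/2$ between monomers, and $U,V\ge0$. At half filling this differs from the Hamiltonian of [6] only by a constant and boundary terms.

A Jordan–Wigner transformation turns it into a nearest-neighbour chain with one cell per monomer and $d=16$. The trial state of [6] is (1) with $\ell=2$. Its block $\phi_1$ is restricted to the configurations $F$ and $D$ of that paper, and its block $\phi_2$ to $Ct_1$ and $TT$.

### 3.1 The gapped regime

**Corollary.** *If the Jordan–Wigner form of the EPH chain has a gapped ground state invariant under translation by one monomer, then $e_\ell-e_0\le Ce^{-c\ell}$ for some $C,c>0$.*

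This is Theorem 1(iii). It requires neither a small parameter nor uniqueness of the ground state. It therefore also covers a gapped charge density wave, for which the ansatz of [6] was found to be unsuitable.

The hypothesis holds for every dimerization $0<\Delta\le2t$ when $U$ and $V$ are small enough. To see this, use the stability theorem of [25]: a free-fermion Hamiltonian with a one-particle gap keeps a unique ground state and a size-independent gap under sufficiently weak short-range interactions. It applies to both the periodic and the antiperiodic ring. By continuity, both ground states contain an even number of electrons.

The closed spin chain agrees with the antiperiodic ring at even parity and with the periodic ring at odd parity. Spreading the flux $\pi$ over all bonds shows that the two ground energies differ by $O(1/N)$, since real ground states carry no current. The closed spin chain thus has a unique ground state and a uniform gap for large $N$.

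The blocks can also be chosen to respect symmetries. Let a one-cell unitary $u$, applied to every cell, leave $\omega$ invariant. By (A), it is implemented on $\mathcal K$ by a unitary $\hat u$ that commutes with $\rho$. By irreducibility, $(u\otimes\hat u)W=\zeta W\hat u$ for some phase $\zeta$. Choosing $\chi$ to be an eigenvector of $\hat u$, we obtain from (2)

$$u^{\otimes k}\phi_k=\zeta^k\phi_k.$$

Apply this to a charge rotation through an irrational multiple of $\pi$. It shows that, for a charge-invariant half-filled state, $\phi_k$ contains exactly $2k$ electrons. If $p$ is a simple eigenvalue, the blocks inherit all such symmetries at once. For a spin-rotation invariant state they are then singlets, as in [6].

### 3.2 Local configurations at strong dimerization

For $t_d>0$, an isolated monomer has a unique ground state $g$, a combination of the configurations $F$ and $D$. Let $\gamma>0$ be its excitation gap. Up to a constant,

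$$H_N=H^0+\lambda\sum_bw_b,\qquad H^0=\sum_xm_x,\qquad\lambda=2|t_s|+V.$$

Here $mg=0$, $m\ge\gamma$ on $g^\perp$, and $\|w_b\|\le1$ on each intermonomer bond $b$. We take $h=m\otimes1+\lambda w$, which changes only a boundary term.

In this regime, the exact ground states of short chains supply the blocks. We first allow an independent complex coupling $z_b$ on each bond. The next lemma is a standard Kirkwood–Thomas estimate [17], which we prove in the form needed here.

**Lemma 6.** *There is an absolute constant $a>0$ such that, for $\max_b|z_b|\le a\gamma$, the operator $H^0+\sum_bz_bw_b$ has an eigenvector $\Omega_N(z)$ with the following properties:*

- *It is analytic in $z$, and $\|\Omega_N(z)\|\le e^N$.*
- *If $z_b=0$, it is the product of the corresponding vectors on the two sides of $b$.*
- *For real $z$, it is the unique ground state.*

*Proof.* Put $\mathbf g=g^{\otimes N}$. For each nonempty set $X$ of monomers, take $c_X\in(g^\perp)^{\otimes X}$ and let $\hat c_X=|c_X\rangle\langle g^{\otimes X}|$. These operators commute, and their product vanishes when their sets overlap. Define

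$$\mathcal C=\sum_X\hat c_X,\qquad\|\mathcal C\|_*=\max_x\sum_{X\ni x}\|c_X\|.$$

The commutator $[H^0,\mathcal C]$ is an operator of the same type. Hence $e^{\mathcal C}\mathbf g$ is an eigenvector precisely when

$$c_X=-(H^0)^{-1}\mathsf P_X\sum_bz_b\,e^{-\mathcal C}w_be^{\mathcal C}\mathbf g\quad\text{for all }X\ne\emptyset, \tag{13}$$

where $\mathsf P_X$ projects onto states excited exactly on $X$. Write this system as $\mathcal C=\mathcal F(\mathcal C)$.

In the term for a bond $b$, only sets meeting $b$ contribute. A product of three such $\hat c_X$ vanishes, so each term contains at most four sets $X_1,\dots,X_m$. Outside $b$, the output set $X$ equals $\bigcup_iX_i$. There are thus at most four possible outputs, and each satisfies $|X|\ge|X_i|/3$ for every $i$.

Now sum over outputs containing a fixed monomer $x$. Either $x\in b$, which leaves two choices of $b$, or $x\in X_i$ for some $i$. In the second case there are at most $2|X_i|$ choices of $b$. This factor is compensated by $\|(H^0)^{-1}\mathsf P_X\|\le3/(\gamma|X_i|)$. Every remaining sum over a set meeting $b$ contributes at most $2\|\mathcal C\|_*$.

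Each multilinear term of $\mathcal F$ therefore has norm at most an absolute constant times $\max_b|z_b|/\gamma$. For small $a$, the map $\mathcal F$ sends the unit ball into the ball of radius $1/2$, with Lipschitz constant at most $1/2$.

Iteration from zero converges uniformly to a fixed point, which is analytic in $z$. Set $\Omega_N=e^{\mathcal C}\mathbf g$. Its norm is at most $\exp\sum_X\|c_X\|\le e^N$. If $z_b=0$, the iteration separates into the iterations for the two sides of $b$, which proves factorization.

A second eigenvector with the same eigenvalue could be chosen as $e^{\mathcal C}\mathcal C'\mathbf g$, with $\mathcal C'\neq0$ of the same type as $\mathcal C$. Its eigenvalue equation would give $\mathcal C'=\mathcal F'(\mathcal C)\mathcal C'$, contradicting the Lipschitz bound. For real $z$ the eigenvalue is therefore simple. It is the lowest one at $z=0$, so by continuity it remains the lowest. ∎

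Define blocks $\tilde\phi_k$ recursively by $\Omega_N=\sum_{k=1}^N\Omega_{N-k}\otimes\tilde\phi_k$, with $\Omega_0=1$. Inverting this relation and using factorization gives

$$\tilde\phi_k(z)=\sum_{S}(-1)^{|S|}\,\Omega_k(z)\big|_{z_b=0\text{ for }b\in S}, \tag{14}$$

where $S$ runs over all subsets of the $k-1$ internal bonds. In particular, $\tilde\phi_1=g$ and $\tilde\phi_2=\Omega_2-g\otimes g$.

The sum (14) has norm at most $2^{k-1}e^k$, and it vanishes whenever any $z_b$ vanishes. When all couplings equal $\lambda$, it therefore has a zero of order at least $k-1$ at $\lambda=0$. The Schwarz lemma yields

$$\|\tilde\phi_k\|\le e\Big(\frac{2e\lambda}{a\gamma}\Big)^{k-1}. \tag{15}$$

**Theorem 2.** *There are numerical constants $C,K$ such that the following holds for $t_d>0$, $U,V\ge0$ and $2|t_s|+V\le\gamma/K$. For every $\ell\ge1$, the RVA state with blocks $\tilde\phi_1,\dots,\tilde\phi_\ell$ has a limiting energy per monomer $\tilde e_\ell$ satisfying*

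$$0\le\tilde e_\ell-e_0\le C\|h\|\Big(\frac{K(2|t_s|+V)}{\gamma}\Big)^{2\ell}.$$

*Proof.* Apply Proposition 5 with the product state of $g$ as the reference state $\omega$. We may take $C_0=\xi=p=1$ and $\mu=\mu_0$, so that $\eta$ is an absolute constant. With a suitable phase of $W$, the reference blocks are $\phi_1=g$ and $\phi_k=0$ for $k\ge2$.

Put $\delta^*_1=0$ and $\delta^*_k=\tilde\phi_k$ for $k\ge2$. By (15), $\|\delta^*\|_\mu\le\eta/4$ when $K$ is large enough. The resulting recurrence generates the exact ground state $\Omega_N$ at every length. Hence $\omega_{\delta^*}(h)=e_0$.

Let $\delta$ be the truncation of $\delta^*$ at order $\ell$. By (15), $\|\delta-\delta^*\|_\mu\le C(K\lambda/\gamma)^\ell$. Proposition 5(c) completes the proof. ∎

At the order $\ell=2$ used in [6], the complete two-monomer block thus gives the infinite-chain energy correctly through third order in the intermonomer coupling. At order $\ell$, the energy is correct through order $2\ell-1$.

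### 3.3 A lower bound for the variational energy

Finally, take $V=0$, $t_d=0$ and $t_s>0$, keeping the same cells. Each bond between cells now carries an isolated Hubbard dimer, and we let $h$ be its Hamiltonian. The dimer has a unique ground state, a gap $\gamma_s>0$, and largest Schmidt weight

$$q=\frac14\Big(1+\frac{U}{\sqrt{U^2+16t_s^2}}\Big).$$

Let $\omega$ be the product of these dimers. In (3), each $P_j$ acts on an intact dimer and succeeds with probability $q$. Hence $\|\phi_k\|^2=q(1-q)^{k-1}$.

**Theorem 3.** *For this chain,*

$$e_\ell-e_0\ge\frac{\gamma_s(1-q)^\ell}{2\ell},\qquad\lim_{\ell\to\infty}(e_\ell-e_0)^{1/\ell}=1-q.$$

*Proof.* Let $\psi$ be any normalized RVA state of order $\ell$. Consider $\ell$ consecutive bonds $j=n+1,\dots,n+\ell$, where bond $j$ joins cells $j$ and $j+1$. Every product of blocks has a cut at one of these bonds. Grouping the products by their first such cut gives

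$$\psi=\sum_{j=n+1}^{n+\ell}L_j\otimes R_j,$$

where $L_j$ is a vector on the cells $\le j$.

Let $\tilde Q_{n+1}$ project onto the orthogonal complement of $L_{n+1}$. It removes the first term and changes only the left factors of the others. Continuing in this way, we obtain an operator $B=\tilde Q_{n+\ell}\cdots\tilde Q_{n+1}$ with $B\psi=0$. Each $1-\tilde Q_j$ is a projector of rank at most one on the cells $\le j$.

Let $\Gamma$ project all $\ell$ dimers onto their ground states, and apply the factors of $B$ successively to $\Gamma\psi$. When $\tilde Q_j$ is applied, dimer $j$ is still intact. The largest normalized Schmidt weight across that bond is then at most $q$. Each step therefore retains at least a fraction $1-q$ of the squared norm, and

$$(1-q)^\ell\|\Gamma\psi\|^2\le\|B\Gamma\psi\|^2=\|B(\Gamma\psi-\psi)\|^2\le1-\|\Gamma\psi\|^2.$$

It follows that $1-\|\Gamma\psi\|^2\ge(1-q)^\ell/2$. The excess energy on these $\ell$ bonds is thus at least $\gamma_s(1-q)^\ell/2$. Summing over disjoint windows proves the lower bound.

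Theorem 1(iii), with $e^{-2\kappa}=1-q$, gives the matching upper exponential rate. ∎

No general bound can therefore decay faster than exponentially in $\ell$. In this example, the blocks (2) attain even the best possible exponent.

## 4. Conclusions and Perspectives

A recurrence for a single state is a complete description of a translation-invariant gapped ground state. Its local configurations decay exponentially with their length, and truncation is stable in the thermodynamic limit. The order-2 polymer ansatz of [6] thus belongs to a hierarchy that converges exponentially wherever the polymer is gapped, and this law cannot be improved in general.

For the EPH chain, convergence is unconditional at weak interaction with any nonzero dimerization, and at weak intermonomer coupling with any $U\ge0$. At the polyacetylene values $U=3t$ and $V=1.2t$, the result assumes a gap, which we have not proved. The constants have not been optimized, and we report no numerical energies.

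Two extensions seem natural. One is to evaluate the blocks (2) from a DMRG wave function, which would express it in terms of local chemical configurations. The other is to treat the long-range Pariser–Parr–Pople interaction, for which (B) need not hold.
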